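\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Xm}{\mathsf{X}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\kb}{\overline{k}}
\newcommand{\tchi}{\widetilde{\chi}_{18}}
\newcommand{\tSig}{\widetilde{\Sigma}_{140}}

\begin{document}

\title[Klein's formula and Serre's question]{Klein's formula and Serre's
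question:\\ a short analytic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,a)$ be a principally polarized abelian threefold over a field
$k\subset\CC$ at which the modular form $\chi_{18}$ does not vanish. Lachaud,
Ritzenthaler and Zykin showed that $(A,a)$ is a Jacobian over $k$ exactly when
the normalized value of $\chi_{18}$ is a square in $k$. We give a short proof
of this theorem, and of Klein's formula with its exact constant. It rests on
(i) Hecke's bound for cusp forms; (ii) one limit in a pencil of symmetric
quartics. It uses no moduli stacks, no Teichm\"uller modular forms and no
isogenies of threefolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Torelli's theorem and twists}

Let $k$ be a subfield of $\CC$, with algebraic closure $\kb\subset\CC$.
Jacobians always carry their canonical polarization. Over $\kb$, a principally
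polarized abelian threefold is either decomposable or the Jacobian of a curve
\cite{OU}, and this curve is unique by Torelli's theorem. Over $k$ a quadratic
twist may intervene, as Serre showed in \cite{SerreApp}.

\begin{theorem}[Serre]
\label{twist}
Suppose that a principally polarized abelian threefold $(A,a)$ over $k$ becomes
a Jacobian over $\kb$. Then there are a curve $X/k$, a character
$\varepsilon:\Gal(\kb/k)\to\{\pm1\}$ and a $\kb$-isomorphism
$\phi:\Jac X\to(A,a)$ with
$$
\phi^{\sigma}=\varepsilon(\sigma)\,\phi
\qquad\text{for all }\sigma\in\Gal(\kb/k).
$$
For hyperelliptic $X$ one can take $\varepsilon=1$. For non hyperelliptic $X$,
one has $\varepsilon=1$ exactly when $(A,a)$ is a Jacobian over $k$.
\end{theorem}

\subsection{Serre's question}

In \cite{SerreTop}, Serre asked how to tell from $(A,a)$ whether $X$ is
hyperelliptic and, if it is not, how to compute $\varepsilon$. He proposed to
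use a formula of Klein \cite[Eq.~118]{Klein}, by which the product of the $36$
even Thetanullwerte of a plane quartic, divided by a suitable period, is a
constant times the square of the discriminant. The answer depends on this
constant, and in particular on its sign. Klein did not specify it.

Lachaud and Ritzenthaler \cite{LR} found the constant by treating the three
dimensional family of Ciani quartics. They use the $(2,2,2)$-isogenies of Howe,
Lepr\'evost and Poonen \cite{HLP}, and follow the Thetanullwerte through these
isogenies with the duplication and transformation formulas. Lachaud,
Ritzenthaler and Zykin \cite{LRZ} then answered the question in general, by
means of Siegel and Teichm\"uller modular forms on moduli stacks. They import
the constant from \cite{LR}, or alternatively from Ichikawa's theory of
generalized Tate curves \cite{Ichi1} (see also \cite{Ichi2}). The approach of
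Meagher \cite{Meagher}, which also covers odd characteristic, works on moduli
stacks over $\ZZ$ and refers to \cite{LR,LRZ} for the sign. Beauville and
Ritzenthaler \cite{BR} gave a geometric description of $\varepsilon$ of another
kind, not involving $\chi_{18}$.

We reprove the theorem of \cite{LRZ}, stated below as Th.~\ref{principal},
without using any of these works. Two direct arguments take their place.
\begin{enumerate}
\item
Hecke's bound shows that the normalized theta product stays bounded near each
irreducible quartic. This makes it a polynomial in the coefficients, with no
need for an algebraic theory of modular forms.
\item
We compute the constant as a limit in a pencil of quartics which acquire three
nodes. Symmetry determines the Riemann matrix up to one parameter, the
$j$-invariant of an elliptic curve gives the size of this parameter, and only
the first term of each theta series is needed.
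\end{enumerate}
Besides textbook facts, we quote \cite{OU}, Th.~\ref{twist} and a theorem of
Igusa (Th.~\ref{igusa}). These form the setting in which the question was
asked, and they carry no information on the constant.

Several ideas are borrowed. The passage from Klein's formula to the criterion
is Serre's strategy, as carried out in \cite{LRZ}, where the discriminant is
also recognized from its zeros and its degree. Testing the formula on quartics
with involutions is the idea of \cite{LR}, and our pencil lies in their family.
The pencil itself is classical; its Jacobians were studied by Rodr\'iguez and
Gonz\'alez-Aguilera \cite{RG}. Comparing first terms at a degenerate curve is
also the method of Ichikawa, in an arithmetic setting.

In \S\ref{part1} we recall Igusa's theorem and expand $\chi_{18}$ along a line
of the Siegel space. In \S\ref{part2} we study the discriminant and the periods
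of plane quartics. Klein's formula and the answer to Serre's question follow in
\S\ref{part3}.

\section{Thetanullwerte and periods}
\label{part1}

\subsection{The modular form $\chi_{18}$}

Let $\HH_3$ be the Siegel upper half space of degree $3$. For $\tau\in\HH_3$
and $\mu,\nu\in\{0,1\}^3$, the usual Thetanullwert can be written
$$
\theta[\mu,\nu](\tau)=\sum_{n\in\mu+2\ZZ^3} i^{\,n\cdot\nu}\,
e^{i\pi\,{}^t n\tau n/4}.
$$
It is called even when $\mu\cdot\nu$ is even. We write $\tchi$ for the product
of the $36$ even Thetanullwerte, and $\tSig$ for the elementary symmetric
polynomial of degree $35$ in their eighth powers. Let $A_\tau$ be the torus
$\CC^3/(\ZZ^3+\tau\ZZ^3)$ with its standard principal polarization.

\begin{theorem}[Igusa {\cite[Lem.~10 and 11]{Igusa}}]
\label{igusa}
The function $\tchi$ is a modular form of weight $18$ for $\Sp_6(\ZZ)$. The
threefold $A_\tau$ is
\begin{enumerate}
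\item decomposable if and only if $\tchi(\tau)=\tSig(\tau)=0$;
\item a hyperelliptic Jacobian if and only if $\tchi(\tau)=0\neq\tSig(\tau)$;
\item a non hyperelliptic Jacobian if and only if $\tchi(\tau)\neq0$.
\end{enumerate}
\end{theorem}

In particular $\tchi$ vanishes on block diagonal matrices, so it is a cusp
form. It therefore satisfies Hecke's bound \cite[Kap.~I, \S3]{Freitag}:
\begin{equation}
\label{hecke}
\sup_{\tau\in\HH_3}\ (\det\Im\tau)^{9}\,|\tchi(\tau)|<\infty .
\end{equation}

We shall evaluate $\tchi$ only at the matrices
$$
\tau_s=\begin{pmatrix} s&1/2&1/2\\ 1/2&s&1/2\\ 1/2&1/2&s\end{pmatrix},
\qquad \Im s>0 .
$$
Up to normalization, the next lemma is a special case of the known first
Fourier coefficient of $\tchi$, displayed in \cite[\S3]{CFG}.

\begin{lemma}
\label{theta}
As $\Im s\to\infty$, we have $\tchi(\tau_s)\sim2^{38}\,e^{12i\pi s}$.
\end{lemma}

\begin{proof}
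With $q=e^{i\pi s/4}$ and $\zeta=e^{i\pi/4}$,
$$
\theta[\mu,\nu](\tau_s)=\sum_{n\in\mu+2\ZZ^3}
i^{\,n\cdot\nu}\,\zeta^{\,n_1n_2+n_2n_3+n_3n_1}\,q^{\,n\cdot n}.
$$
The first term of this power series in $q$ comes from the vectors
$n=(\pm\mu_1,\pm\mu_2,\pm\mu_3)$. We list the even characteristics up to
permutation of the coordinates; a star is an arbitrary digit.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
\mu&\nu&\text{number}&\text{first term}\\ \hline
000&{*}{*}{*}&8&1\\
100&0{*}{*}&12&2q\\
110&00{*}&6&(2\zeta+2\zeta^{-1})\,q^2=2\sqrt2\,q^2\\
110&11{*}&6&(-2\zeta+2\zeta^{-1})\,q^2=-2i\sqrt2\,q^2\\
111&000&1&(2\zeta^3+6\zeta^{-1})\,q^3=4\zeta^{-1}q^3\\
111&110&3&(-2\zeta^3-2\zeta^{-1}+4\zeta^{-1})\,q^3=4\zeta^{-1}q^3
\end{array}
$$
The product is $(2q)^{12}(-8iq^4)^6(4\zeta^{-1}q^3)^4
=2^{12}(-2^{18})(-2^{8})\,q^{48}=2^{38}q^{48}$.
\end{proof}

\subsection{Values on abelian threefolds}
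\label{values}

Let $(A,a)$ be a complex principally polarized abelian threefold, and let
$\omega={}^t(\omega_1,\omega_2,\omega_3)$ be a basis of its regular
differentials. A symplectic basis
$(\beta_1,\beta_2,\beta_3,\alpha_1,\alpha_2,\alpha_3)$ of $H_1(A,\ZZ)$ gives
matrices
$$
\Omega_1=\Big(\int_{\beta_m}\omega_l\Big)_{l,m},\qquad
\Omega_2=\Big(\int_{\alpha_m}\omega_l\Big)_{l,m},\qquad
\tau=\Omega_2^{-1}\Omega_1\in\HH_3 .
$$
We put
$$
\Xi(A,\omega)=(2\pi)^{54}\,\frac{\tchi(\tau)}{\det(\Omega_2)^{18}}\,.
$$
This is the number written $-\chi_{18}(A,\omega_1\wedge\omega_2\wedge\omega_3)$
in \cite{LRZ}. A change of symplectic basis replaces $\tau$ by
$(P\tau+Q)(R\tau+S)^{-1}$ and $\Omega_2$ by $\Omega_2\,{}^t(R\tau+S)$, for some
$\left(\begin{smallmatrix}P&Q\\R&S\end{smallmatrix}\right)\in\Sp_6(\ZZ)$. Since
$\tchi$ has weight $18$, the number $\Xi(A,\omega)$ is unaffected, so it
depends only on the isomorphism class of $(A,a,\omega)$. From the definition,
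\begin{equation}
\label{det}
\Xi(A,N\omega)=\det(N)^{-18}\,\Xi(A,\omega)\qquad\text{for }N\in\GL_3(\CC).
\end{equation}

\section{Plane quartics}
\label{part2}

\subsection{The discriminant}

Let $\Xm\simeq\CC^{15}$ be the space of quartic forms in $x_1,x_2,x_3$, and
let $C_F$ be the plane curve defined by $F\in\Xm$. We use the following facts
from \cite[Chap.~13, \S1]{GKZ}. The resultant of three ternary forms vanishes
exactly when they have a common nontrivial zero. It is multiplicative in each
form, and homogeneous in each form of degree the product of the degrees of the
other two. It is normalized by $\Res(x_1^{d_1},x_2^{d_2},x_3^{d_3})=1$. The
discriminant
$$
\Disc F=2^{-14}\Res(\partial_1F,\partial_2F,\partial_3F)
$$
is an irreducible polynomial of degree $27$ on $\Xm$, and
$\Xm^0=\{\Disc\neq0\}$ is the set of $F$ for which $C_F$ is nonsingular.

\begin{example}[A symmetric pencil]
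\label{pencil}
Let
$$
F_t=x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2-t\,(x_1^4+x_2^4+x_3^4).
$$
Then $\partial_lF_t=2x_lQ_l$ with $Q_l=\sum_m M_{lm}x_m^2$, where the matrix
$M$ has entries $-2t$ on the diagonal and $1$ elsewhere. By multiplicativity,
$\Res(x_1Q_1,x_2Q_2,x_3Q_3)$ is a product of eight resultants, one for each
subset $S\subset\{1,2,3\}$, in which the $l$-th form is $Q_l$ if $l\in S$ and
$x_l$ otherwise. The empty set contributes $1$. For $S\neq\emptyset$, regard
the factor as a polynomial in an arbitrary matrix $M$. It has the same zeros as
the principal minor $\det M_S$, has degree $2^{|S|-1}$ in each row indexed by
$S$, and equals $1$ at the identity. So it is $(\det M_S)^{2^{|S|-1}}$. Hence,
as $t\to0$,
\begin{equation}
\label{disc}
\Disc F_t=2^{-14}\cdot2^{27}\,(-2t)^3\,(4t^2-1)^6\,
\big((2-2t)(1+2t)^2\big)^4\ \sim\ -2^{20}\,t^3 .
\end{equation}
The form $F_0=(x_1^2+x_2^2)\,x_3^2+x_1^2x_2^2$ is irreducible, because its two
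coefficients as a polynomial in $x_3$ are coprime and their ratio is not a
square in $\CC(x_1,x_2)$.
\end{example}

\subsection{Regular differentials}
\label{differentials}

For $F\in\Xm^0$, the \emph{classical basis} $\eta={}^t(\eta_1,\eta_2,\eta_3)$
of the regular differentials on $C_F$ is given by
$$
\eta_l=x_l\,\frac{\det(b,\mathbf{x},d\mathbf{x})}
{b_1\partial_1F+b_2\partial_2F+b_3\partial_3F}\,,
\qquad\mathbf{x}={}^t(x_1,x_2,x_3),
$$
an expression which on $C_F$ is independent of the nonzero vector $b\in\CC^3$.
In the chart $(x:y:1)$ it reads $\eta={}^t(x,y,1)\,dx/\partial_2F$. The basis
is defined over any field containing the coefficients of $F$. If
$g\in\SL_3(\CC)$ fixes $F$, then replacing $b$ by $gb$ shows that
$g^*\eta=g\eta$. Thus
\begin{equation}
\label{equiv}
\int_{g\gamma}\eta=g\int_\gamma\eta\qquad\text{for }\gamma\in H_1(C_F,\ZZ).
\end{equation}

Let $H(F)$ be the hermitian matrix with entries
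$\frac i2\int_{C_F}\eta_l\wedge\overline{\eta}_m$. In terms of the periods of
$\eta$, Riemann's bilinear relations give
\begin{equation}
\label{gram}
\det H(F)=|\det\Omega_2|^2\,\det\Im\tau .
\end{equation}

\begin{lemma}
\label{lower}
Each irreducible $G\in\Xm$ has a neighbourhood $U$ such that $\det H$ is
bounded below on $U\cap\Xm^0$ by a positive constant.
\end{lemma}

\begin{proof}
Being irreducible, $G$ involves $x_2$ and does not divide $x_3\,\partial_2G$.
So $C_G$ has a point $(x_0:y_0:1)$ where $\partial_2G\neq0$. The implicit
function theorem gives a closed disc $\Delta$ around $x_0$ and a function
$y=y(x,F)$, holomorphic near $\Delta\times\{G\}$, with $F(x,y,1)=0$ and
$\partial_2F(x,y,1)\neq0$. Define $H_\Delta(F)$ like $H(F)$, but integrate only
over the graph of $y(\cdot,F)$ on $\Delta$. This matrix is continuous in $F$ on
a full neighbourhood of $G$. It is positive definite at $G$, since $C_G$
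contains no line and therefore $x$, $y(x,G)$, $1$ are linearly independent. For
$F\in\Xm^0$ near $G$, the matrix $H(F)-H_\Delta(F)$ is positive semidefinite,
so $\det H(F)\geq\det H_\Delta(F)\geq\frac12\det H_\Delta(G)$.
\end{proof}

\subsection{Periods of the symmetric pencil}

\begin{proposition}
\label{periods}
For small $t>0$, the curve $C=C_{F_t}$ has a symplectic homology basis in which
the periods of $\eta$ satisfy $\Omega_2=p\,\mathbf{I}_3$ and $\tau=\tau_s$,
where, as $t\to0$,
$$
p\to\pi,\qquad\Im s\to\infty,\qquad e^{4i\pi s}\sim2^{-8}\,t^2 .
$$
\end{proposition}

\begin{proof}
The curve is nonsingular by \eqref{disc}. The form $F_t$ is fixed by
$\delta=\diag(-1,-1,1)$ and by the matrix $\kappa$ permuting the standard basis
$e_1,e_2,e_3$ cyclically. Both matrices are orthogonal of determinant $1$.

\smallskip
\emph{Three ovals.} In the coordinates $(\sqrt t\,u:\sqrt t\,v:1)$, the
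equation of $C$ and its third differential become
$$
f=u^2+v^2-1+t\,u^2v^2-t^2(u^4+v^4)=0,\qquad
\eta_3=\frac{du}{\partial_vf}=\frac{v\,du-u\,dv}{u\,\partial_uf+v\,\partial_vf}\,.
$$
By the implicit function theorem in polar coordinates, the real points near the
unit circle form one oval $\alpha_3$, which tends smoothly to the circle as
$t\to0$. Orient it clockwise. Then $p=\int_{\alpha_3}\eta_3$ tends to
$\frac12\oint(v\,du-u\,dv)=\pi$. The half-turn $\delta$ preserves the oriented
oval, so $\int_{\alpha_3}\eta=p\,e_3$ by \eqref{equiv}. Applying $\kappa$, we
obtain three ovals with
$$
\int_{\alpha_l}\eta=p\,e_l\qquad(l=1,2,3).
$$
They are disjoint, since they lie near the three coordinate points. Their
periods show that they are independent in homology, so their union does not
disconnect $C$. They are therefore part of a symplectic basis
$(\beta_1,\beta_2,\beta_3,\alpha_1,\alpha_2,\alpha_3)$, for which
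$\Omega_2=p\,\mathbf{I}_3$ and $\Omega_1=p\,\tau$.

\smallskip
\emph{The shape of $\tau$.} Let $g$ be $\delta$ or $\kappa$. A homology class
is determined by its periods, so $g\alpha_m=\sum_lg_{lm}\alpha_l$ by
\eqref{equiv}. As $g$ preserves intersection numbers and ${}^tg^{-1}=g$, it
follows that $g\beta_m\equiv\sum_lg_{lm}\beta_l$ modulo the $\alpha_l$. Taking
periods, we find
$$
g\tau\equiv\tau g\pmod{\mathbf{M}_3(\ZZ)}.
$$
For $g=\kappa$, this says that the diagonal entries of the symmetric matrix
$\tau$ agree modulo $\ZZ$, and that so do the off-diagonal ones. For
$g=\delta$, it gives $2\tau_{13}\in\ZZ$. By changing the $\beta_l$ we may add
any integral symmetric matrix to $\tau$, and so arrange that $\tau$ is
$s\,\mathbf{I}_3$ or $\tau_s$. A Jacobian is indecomposable, hence
$\tau=\tau_s$.

\smallskip
\emph{The size of $s$.} The involution $\delta$ acts on the plane as
$x_3\mapsto-x_3$. Put $\xi=x_1/x_2$ and solve $F_t=0$ as a quadratic equation
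in $(x_3/x_2)^2$. This presents $E=C/\langle\delta\rangle$ as the curve of
genus one
$$
w^2=(1+2t)\big((1-2t)(\xi^4+1)+2\xi^2\big).
$$
Its branch points are $\pm\rho^{\pm1}$, with $\rho^2+\rho^{-2}=-2/(1-2t)$. One
of their cross-ratios is $\lambda=(\rho+\rho^{-1})^2/4=-t/(1-2t)$, so
$$
j(E)=2^8\,\frac{(1-\lambda+\lambda^2)^3}{\lambda^2(1-\lambda)^2}
\ \sim\ 2^8\,t^{-2}.
$$
The form $\eta_3$ is fixed by $\delta$ and descends to a regular differential
on $E$. The map $H_1(C,\ZZ)\to H_1(E,\ZZ)$ is onto: otherwise the double cover
$C\to E$ would factor through a nontrivial unramified cover of $E$, and $C$
would have genus one. So the period lattice of $\eta_3/p$ on $E$ is spanned by
the entries of the third row of $[\tau_s\ \mathbf{I}_3]$. This lattice is
$\frac12\ZZ+s\ZZ$, whence $j(E)=j(2s)$.

By \eqref{gram}, $\det H(F_t)=|p|^6(\Im s)^3$. Lem.~\ref{lower}, applied to
$G=F_0$, thus keeps $\Im s$ away from $0$. The periodic function $j$ is bounded
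on each strip $0<c_1\leq\Im z\leq c_2$, while $j(2s)\to\infty$. Therefore
$\Im s\to\infty$, and $e^{4i\pi s}\sim1/j(2s)\sim2^{-8}t^2$.
\end{proof}

\section{Klein's formula and Serre's question}
\label{part3}

\subsection{Klein's formula}

As usual, we identify the regular differentials and the first homology of a
curve with those of its Jacobian. The first identification respects the field
of definition.

\begin{theorem}[Klein's formula]
\label{klein}
For every $F\in\Xm^0$, with classical basis $\eta$,
$$
\Xi(\Jac C_F,\eta)=2^{28}\,(\Disc F)^2 .
$$
\end{theorem}

\begin{proof}
Call the left side $I(F)$. It is holomorphic on $\Xm^0$, since periods are
locally holomorphic in $F$. It has no zero by Th.~\ref{igusa}, a nonsingular
quartic being non hyperelliptic. Multiplying $F$ by a scalar divides $\eta$ by
that scalar, so $I$ is homogeneous of degree $54$ by \eqref{det}. Moreover, by
\eqref{gram},
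$$
|I(F)|=(2\pi)^{54}\,\frac{(\det\Im\tau)^9\,|\tchi(\tau)|}{(\det H(F))^9}\,.
$$
By \eqref{hecke} and Lem.~\ref{lower}, $I$ is bounded near each irreducible
form. The remaining forms make up a closed algebraic set $\Rm\subset\Xm$ of
dimension $\max(3+10-1,\,6+6-1)=12$. Riemann's first extension theorem extends
$I$ holomorphically to $\Xm\smallsetminus\Rm$. Since $\Rm$ has codimension at
least $2$, the second one extends it to $\Xm$ (see \cite[Chap.~7, \S1]{GR} for
both). An entire function which is homogeneous of degree $54$ is a polynomial
of that degree. Its zeros lie among those of $\Disc$, which is irreducible of
degree $27$. Hence $I=c\,\Disc^2$ for some $c\in\CC$.

Let now $t\to0$ through positive values. Prop.~\ref{periods} and
Lem.~\ref{theta} give
$$
I(F_t)=\Big(\frac{2\pi}{p}\Big)^{54}\tchi(\tau_s)\ \sim\
2^{54}\cdot2^{38}\cdot(2^{-8}t^2)^3=2^{68}\,t^6,
$$
whereas $(\Disc F_t)^2\sim2^{40}\,t^6$ by \eqref{disc}. So $c=2^{28}$.
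\end{proof}

\subsection{Recognizing Jacobians over $k$}

We can now prove \cite[Th.~4.2.1]{LRZ}, together with its corollary on the
character $\varepsilon$.

\begin{theorem}
\label{principal}
Take a principally polarized abelian threefold $(A,a)$ over $k\subset\CC$, a
basis $\omega$ of its regular differentials defined over $k$, and any
symplectic basis of $H_1(A,\ZZ)$. Form $\Omega_2$ and $\tau$ as in
\S\ref{values}.
\begin{enumerate}
\item
If $\tchi(\tau)=\tSig(\tau)=0$, then $(A,a)$ is decomposable over $\kb$, and so
is not a Jacobian.
\item
If $\tchi(\tau)=0$ and $\tSig(\tau)\neq0$, then $(A,a)$ is $k$-isomorphic to
the Jacobian of a hyperelliptic curve over $k$.
\item
If $\tchi(\tau)\neq0$, then
$$
\Xi(A,\omega)=(2\pi)^{54}\,\frac{\tchi(\tau)}{\det(\Omega_2)^{18}}
$$
lies in $k^\times$, and it is a square in $k$ if and only if $(A,a)$ is
$k$-isomorphic to a Jacobian. The character of Th.~\ref{twist} is
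$\varepsilon(\sigma)=d^\sigma/d$, for either square root $d$ of
$\Xi(A,\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Over $\kb$, the threefold is decomposable, a hyperelliptic Jacobian or a non
hyperelliptic Jacobian. Each property persists over $\CC$, so Th.~\ref{igusa}
tells which one holds. This proves (1), and with Th.~\ref{twist} it proves (2).

In case (3), take $X$, $\varepsilon$ and $\phi$ from Th.~\ref{twist}. The curve
$X$ is not hyperelliptic, so its canonical model is a nonsingular quartic $C_F$
with $F\in k[x_1,x_2,x_3]$. Write its classical basis as
$\eta=N\,\phi^*\omega$, with $N\in\GL_3(\kb)$. Both $\eta$ and $\omega$ are
defined over $k$, and $\phi^\sigma=\varepsilon(\sigma)\phi$, hence
$N^\sigma=\varepsilon(\sigma)N$. By \eqref{det} and Th.~\ref{klein},
$$
\Xi(A,\omega)=\det(N)^{18}\;\Xi(\Jac C_F,\eta)=d^2,
\qquad d=2^{14}\det(N)^9\Disc F\in\kb^{\times}.
$$
Now $d^\sigma=\varepsilon(\sigma)^{27}d=\varepsilon(\sigma)\,d$. Thus
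$d^2\in k$, and $d\in k$ if and only if $\varepsilon=1$. By Th.~\ref{twist},
this happens exactly when $(A,a)$ is a Jacobian over $k$.
\end{proof}

\begin{remark}
The statement above corrects two misprints in the arXiv text of \cite{LRZ} of
February 2008. First, case (1) is printed there with the sole hypothesis
$\tSig(\tau)=0$. The condition $\tchi(\tau)=0$ of Igusa's theorem is needed as
well, because $\tSig$ vanishes on a hypersurface while the decomposable locus
has codimension $2$. Second, the definition of $\tchi$ printed there contains a
factor $(2i\pi)^{54}$, which would then be counted twice in the criterion.
\end{remark}

\end{document}
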